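\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Maj}{\mathrm{Maj}}
\DeclareMathOperator{\artanh}{artanh}

\title{On fooling polynomials over finite fields with moments and noise}
\author{Claude}
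\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two distributions on $n$ bits are \emph{$k$-wise indistinguishable} if they have the same marginal on every set of $k$ coordinates. A real polynomial of degree $k$ has the same mean under both, and yet a single parity may separate them perfectly.

The usual remedy, in pseudorandomness and in the low-degree method for planted problems, is to add independent noise, which defeats parities. We ask what noise does against polynomials of higher degree $d$ over $\F_2$ and other fields. The earlier bounds for general distributions require that all but an $O(1/d)$ fraction of the bits be rerandomized. We prove the following, unconditionally.
\begin{itemize}
\item \textbf{The number of moments needed at every noise rate:} If each bit is kept with probability $\rho$ and rerandomized otherwise, then
$k=\big(\frac{1+\rho}{1-\rho}\big)^{\Theta(d)}\log(1/\delta)$
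matching moments are necessary and sufficient to fool degree $d$ over $\F_2$ with error $\delta$. The upper bound holds over every field.

\item \textbf{Light noise against the uniform distribution:} If one distribution is uniform, then noise of rate $\eps$ needs only $k=2^{O(d)}\eps^{-1.01}\log(1/\delta)$ over $\F_2$. For fixed $d$ this is nearly optimal.

\item \textbf{Planted Clique:} A polynomial of degree $d$ over a fixed finite field detects a planted $\kappa$-clique in $G(n,1/2)$ with advantage at most $2^{O(d)}(\kappa/n)^2$. Thus degree $\Omega(\log n)$ is needed even for $\kappa=n^{0.99}$.
\end{itemize}
The main tool is a bound on the acceptance probability of a polynomial at complex noise rates, which we deduce from the recent correlation bound of Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola.
\end{abstract}

\newpage

\section{Introduction}

Distributions $X$ and $Y$ on $\zo^n$ are \emph{$k$-wise indistinguishable} if their projections to any $k$ coordinates agree. When $Y$ is the uniform distribution $U$, we call $X$ \emph{$k$-wise uniform}. Matching moments in this way, exactly or approximately, is a standard form of evidence that two distributions are hard to tell apart.

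The basic objection to this evidence comes from algebra. A uniformly random string of even weight is $(n-1)$-wise uniform, but it is recognized by a polynomial of degree one over $\F_2$. The standard response is to add noise. For $\rho\in(0,1)$, the noisy distribution $X_\rho$ is generated in two steps.
\begin{itemize}
\item Draw $x\sim X$.
\item Independently for each coordinate, keep it with probability $\rho$, and otherwise replace it by a uniform bit.
\end{itemize}
The \emph{noise rate} is $1-\rho$. We measure a test $P:\zo^n\to\zo$ by its advantage
\[
\Adv(P;X,Y):=\big|\Pr[P(X)=1]-\Pr[P(Y)=1]\big|.
\]
If $X$ and $Y$ are $k$-wise indistinguishable, every parity has advantage at most $\rho^{k+1}$ on $X_\rho$ and $Y_\rho$. The next class of algebraic tests consists of the polynomials of higher degree. We call $P$ a \emph{degree-$d$ test over a field $\F$} if it agrees on $\zo^n$ with a polynomial over $\F$ of degree at most $d$. Throughout, $d\ge1$ unless stated otherwise.
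\begin{quote}
\centering\emph{Do matching moments plus noise fool low-degree polynomials over finite fields, and how many moments does it take?}
\end{quote}

We know of two regimes in which there is an answer. The first is when $Y=U$ and $X$ is uniform on a linear subspace; there Viola's theorem on sums of small-bias distributions applies (Remark~\ref{rem:linear}). The second is heavy noise. Here the best result follows from the work of Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola.

\begin{theorem}[Consequence of \cite{CHLLTV26}]\label{thm:prior}
Let $P$ be a degree-$d$ test over any field, and let $X,Y$ be $k$-wise indistinguishable. If $\rho\le 1/(28d)$, then $\Adv(P;X_\rho,Y_\rho)\le 2^{-k}$.
\end{theorem}

The proof bounds the $j$-th Fourier level of $P$ by $O(d)^j$ and sums a geometric series. The bound on the levels is tight, so this argument stops at $\rho=O(1/d)$, where almost all of the input has been erased. In planted problems, on the other hand, the noise rate is a small constant.

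\paragraph{A tight bound at every noise rate.}
The answer turns out to be governed by the odds that a noisy bit is correct,
\[
R:=\frac{1+\rho}{1-\rho}.
\]

\begin{theorem}\label{thm:upper}
Let $P$ be a degree-$d$ test over any field, and let $X,Y$ be $k$-wise indistinguishable. For every $\rho\in(0,1)$,
\[
\Adv(P;X_\rho,Y_\rho)\le 2\exp\big(-2k/R^{45d}\big).
\]
\end{theorem}

The bound does not depend on $n$. It has the right form in each of $k$, $d$ and $\rho$.

\begin{theorem}\label{thm:lower}
Suppose $R^d\ge30$. For every $k$ there are $n$, a pair of $k$-wise indistinguishable distributions $X,Y$ on $\zo^n$, and a degree-$d$ test $P$ over $\F_2$, such that
\[
\Adv(P;X_\rho,Y_\rho)\ge 6^{-1-19k/R^{d/2}}.
\]
\end{theorem}

So for $\delta\le1/36$, and $R^d$ above an absolute constant, the number of moments needed to guarantee advantage at most $\delta$ over $\F_2$ is $R^{\Theta(d)}\log(1/\delta)$. At a constant noise rate, $k$ moments fool degree $\Theta(\log k)$ and no more. We have not optimized the constants.

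\paragraph{The low-degree method.}
In planted problems the moments match only approximately. The discrepancy is measured by the \emph{low-degree advantage}
\[
\LD_k(X,Y):=\sup\big\{|\E Q(X)-\E Q(Y)| : Q \text{ real},\ \deg Q\le k,\ \Var\, Q(Y)\le1\big\}.
\]
Hsieh, Kane, Kothari, Li, Mohanty and Tiegel \cite{HKKLMT26} asked which tests are provably ruled out, after noise, by a small low-degree advantage. They studied tests that may compute any function of a list of real polynomials. For lists of polynomials over $\F_2$ we obtain an answer that needs no symmetry and no assumption on the null distribution $Y$.

\begin{corollary}\label{cor:ld}
Let $\mathbf P=(P_1,\dots,P_m)$ be a list of degree-$d$ tests over $\F_2$. For all distributions $X,Y$ on $\zo^n$, all $k$ and all $\rho\in(0,1)$,
\[
d_{\mathrm{TV}}\big(\mathbf P(X_\rho),\mathbf P(Y_\rho)\big)\le \LD_k(X,Y)+2^{m/2+1}\exp\big(-2k/R^{45d}\big).
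\]
\end{corollary}

\paragraph{Bounded independence plus light noise.}
At a small noise rate $\eps$, Theorem~\ref{thm:lower} shows that $\eps^{-\Omega(d)}$ moments can be necessary. Far fewer suffice when one of the distributions is uniform.

\begin{theorem}\label{thm:uniform}
Let $\eps\in(0,1)$ and $\eta\in(0,1]$, and let $\lambda\ge1$ be an integer. If $X$ is $k$-wise uniform with
\[
k\ge 2^{40d/\eta}\cdot\eps^{-1-\eta}\cdot\lambda,
\]
then every degree-$d$ test $P$ over $\F_2$ satisfies $\Adv(P;X_{1-\eps},U)\le2^{-\lambda}$.
\end{theorem}

\begin{remark}[Optimality]
A parity of $k+1$ bits can have advantage $\frac12(1-\eps)^{k+1}$. So for fixed $d$, Theorem~\ref{thm:uniform} is optimal up to a constant and the factor $\eps^{-\eta}$. We do not know whether its exponential dependence on $d$ is necessary. In particular, we obtain nothing for $\mathsf{AC}^0[\oplus]$, which would require polylogarithmic $d$.
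\end{remark}

\begin{remark}[Linear distributions]\label{rem:linear}
If $X$ is uniform on a subspace, then $X_\rho$ is the sum of $d$ independent copies of $X_{\rho^{1/d}}$ (cf.\ \cite{LV17}), each with bias at most $\rho^{k/d}$. Viola's theorem \cite{Vio09} then shows that $k=O(d2^d\lambda/\eps)$ suffices. This uses that the sum of independent copies of $X$ is distributed as $X$. Theorem~\ref{thm:uniform} makes no such assumption.
\end{remark}

\paragraph{Planted Clique.}
Let $G(n,1/2,\kappa)$ be the random graph $G(n,1/2)$ with a clique added on a uniformly random set of $\kappa$ vertices. The results above do not apply to it, since the edges of the clique carry no noise. Nevertheless, the random location of the clique is enough.

\begin{theorem}\label{thm:clique}
Let $P$ be a degree-$d$ test in the edge variables, over a field of characteristic $p>0$. Then
\[
\Adv\big(P;G(n,1/2,\kappa),G(n,1/2)\big)\le\Big(2^{88(p-1)d+1}\cdot\frac{\kappa}{n}\Big)^2 .
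\]
\end{theorem}

For fixed $p$ and $\kappa=n^{1-\gamma}$, constant advantage therefore requires degree $\Omega(\gamma\log n)$. This holds even when $\kappa\gg\sqrt n$, where counting edges over the reals finds the clique's presence. Over $\F_2$, degree $O(\log^2n)$ gives advantage $1/2-o(1)$ once $\kappa\ge t:=\lceil3\log_2n\rceil$: add up a random subset of the indicators of all $t$-cliques. We do not close this quadratic gap. Theorem~\ref{thm:clique} is a case of Theorem~\ref{thm:planted}, which covers any pattern planted on a sparse random set, and which is tight in that generality.

\subsection{Related Work}

\paragraph{Bounded independence plus noise.}
This paradigm goes back to Ajtai and Wigderson \cite{AW89}. It is known to fool product tests \cite{HLV18}, read-once polynomials \cite{LV20}, read-once branching programs in any order \cite{FK18}, and symmetric functions \cite{DILV24}. A general polynomial of low degree has none of these forms. Much of that literature derandomizes the noise in order to build generators; our noise is truly random, and we do not improve any seed length. Bounded indistinguishability was studied by Bogdanov, Ishai, Viola and Williamson \cite{BIVW16}, who showed that it is dual to approximate degree.

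\paragraph{Polynomials over finite fields.}
Sums of small-bias distributions fool low-degree polynomials \cite{BV10,Lov09,Vio09}. Chattopadhyay, Hatami, Hosseini and Lovett \cite{CHHL19} proved Fourier bounds for $\F_2$-polynomials that are exponential in $d$, and sharp bounds are known for $d=2$ \cite{BSVZ26}. The relevance of signed sums over a Fourier level was shown in \cite{CGLLS21}, and the bound $O(d)^j$ on these sums was proved in \cite{CHLLTV26}. That bound is the one deep result that we use.

\paragraph{Low-degree method and Planted Clique.}
Hopkins's low-degree conjecture \cite{Hop18} includes noise in order to exclude algorithms such as Gaussian elimination. Decoders for algebraic codes tolerate noise, and they give counterexamples to several forms of the conjecture \cite{HW21,BHJK25}. Corollary~\ref{cor:ld} gives a lower bound on the $\F_2$-degree of the test in any such counterexample. For Planted Clique, lower bounds are known against the Metropolis process \cite{Jer92}, constant-depth circuits \cite{Ros08,CF19}, statistical queries \cite{FGRVX17} and sum-of-squares \cite{BHKKMP19}. We are not aware of an earlier one against polynomials over a finite field.

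\paragraph{Techniques.}
Composing with a conformal map and truncating a Taylor series is the method of Barvinok \cite{Bar16}. Related complex-analytic arguments are used for population recovery \cite{DOS20,PSW17}. Section~\ref{sec:light} combines two known devices. One is to remove the low-degree part of a test with a signed combination of its own values, so that noise contracts what remains; this is used by Nagda and Raghavendra \cite{NR25}. The other is to lower the degree by squaring \cite{BV10,Lov09,Vio09}. The random linear forms of Section~\ref{sec:planted} are those of Razborov \cite{Raz87}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} sketches the arguments. Sections~\ref{sec:approx}, \ref{sec:light} and~\ref{sec:planted} each prove one general theorem, and can be read independently. Section~\ref{sec:main} derives the results stated above and proves the lower bound.

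\section{Preliminaries}\label{sec:prelim}

\paragraph{Boolean functions.}
For $S\subseteq[n]$ let $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. Every $f:\zo^n\to\R$ has an expansion $f=\sum_S\hat f(S)\chi_S$. Its \emph{level-$j$ part} is $f^{=j}=\sum_{|S|=j}\hat f(S)\chi_S$, a real polynomial of degree at most $j$. The mean $\E f$ and the norm $\|f\|_2$ are taken under $U$. Two distributions are $k$-wise indistinguishable exactly when every real polynomial of degree at most $k$ has the same mean under both. We use one lower bound on approximate degree.

\begin{lemma}[\cite{NS94}]\label{lem:or}
A real polynomial that is within $1/3$ of the OR function at every point of $\zo^m$ has degree at least $\sqrt{m/6}$.
\end{lemma}

\paragraph{Noise operators.}
For $z\in\C$ define
\begin{equation}\label{eq:T}
T_zf(x):=\sum_{j=0}^n z^jf^{=j}(x)=\sum_{y\in\zo^n}f(y)\prod_{i=1}^n\frac{1+z(-1)^{x_i+y_i}}{2}.
\end{equation}
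We have $T_zT_{z'}=T_{zz'}$. For $\rho\in(0,1)$, the function $T_\rho f$ is an average of shifts $f(x\oplus a)$, and $\E f(X_\rho)=\E\, T_\rho f(X)$.

\paragraph{Polynomial tests.}
The \emph{sign function} of a test $P$ is the real-valued function $F=(-1)^P$. Thus $\Adv(P;X,Y)=\frac12|\E F(X)-\E F(Y)|$. The class of degree-$d$ tests over $\F$ is closed under fixing and negating input bits. Over $\F_2$, it is also closed under sums. If $\F$ is finite, any Boolean function of the value of a degree-$d$ polynomial is a test of degree $(|\F|-1)d$, so little is lost by requiring Boolean values.

\begin{lemma}[\cite{CHLLTV26}]\label{lem:levels}
Let $F$ be the sign function of a degree-$d$ test over any field. Then $|F^{=j}(x)|\le(14d)^j$ for all $j\ge0$ and all $x$.
\end{lemma}

Appendix~\ref{app:levels} derives this form, with its explicit constant, from the main theorem of \cite{CHLLTV26}. Summing the levels above $k$ gives Theorem~\ref{thm:prior}. Summing all of them gives
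\begin{equation}\label{eq:disc}
|T_zF(x)|\le2\qquad\text{for all $x$ and all $z\in\C$ with } |z|\le\frac1{28d}.
\end{equation}

\section{Technical Overview}\label{sec:overview}

\subsection{Continuing in the Noise Rate}
Fix a sign function $F$ and $k$-wise indistinguishable $X,Y$. Consider the polynomial
\[
\Delta(z)=\E\, T_zF(X)-\E\, T_zF(Y).
\]
It vanishes to order $k+1$ at $0$, and we want it to be small at $\rho$. The two steps below show that it cannot grow quickly in between.

\paragraph{Step 1: A complex neighborhood.}
By~\eqref{eq:disc}, $\Delta$ is bounded on a disc of radius about $1/d$ around $0$. Moving the center to $t\in(0,1)$ amounts to fixing each variable with probability $t$, which does not raise the degree. So $\Delta$ is also bounded on a disc of radius about $(1-t)/d$ around $t$. In the coordinate $\artanh z$, these discs cover a strip of width about $1/d$.

\paragraph{Step 2: The Schwarz lemma.}
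Map the strip conformally to the unit disc, fixing $0$. The point $\rho$ goes to $w_0=1-R^{-O(d)}$, and the Schwarz lemma gives $|\Delta(\rho)|\le4w_0^{k+1}$. We prove a pointwise version, which yields a polynomial of degree $k$ that approximates $T_\rho F$ uniformly. This version also handles approximate moments.

\subsection{Lowering the Noise Rate}
Suppose now that $Y=U$. It is convenient to write $\rho=e^{-s}$ and to call $s$ the \emph{noise time}. We pass from noise time $ms$ to noise time $s$, for a constant $m$. To do so, we split the noisy test into two pieces, using a polynomial in the noise operator.

The first piece is a signed combination of copies of $F$ with noise time at least $ms$, and it is fooled by induction. The second piece $g$ has almost no low-degree part, so the noise makes it tiny in $L^2(U)$. We need it to be tiny under the noisy version of $X$ as well. Now $g$ is a combination of shifts of $F$, and a product of two shifts is a sign function of degree $d-1$. So $g^2$ is fooled by induction on $d$. Each step costs a constant factor in $k$, and there are only about $2d+\log_m(1/\eps)$ steps.

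\subsection{Planting by Linear Maps}
Let $a(q)$ be the mean of $F$ when each vertex joins the clique with probability $q$. We would like to bound the polynomial $a$ on a disc around $0$. Inequality~\eqref{eq:disc} only allows a probability to be rotated in the complex plane by an angle of about $1/d$.

To amplify the angle, give each vertex $w$ bits, and put it in the clique when they are all zero. Rotating the probability of each bit by $\alpha$ rotates $q$ by $w\alpha$. With $w=O(d)$, we obtain the whole circle $|q|=2^{-w}$. Computing membership from the bits would multiply the degree by $w$ and cancel the gain. But we only need to generate the graph. Over $\F_2$, it suffices to let each edge be $1$ plus a random linear form in the bits of its endpoints.

\section{Low-Degree Approximation from Analyticity}\label{sec:approx}

This section shows that noise turns low degree over an arbitrary field into low approximate degree over the reals.

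\begin{theorem}\label{thm:approx}
Let $F$ be the sign function of a degree-$d$ test over any field, let $\rho\in(0,1)$, and let $k\ge0$. There is a real polynomial $Q$ of degree at most $k$ with
\[
\max_{x\in\zo^n}|T_\rho F(x)-Q(x)|\le2\exp\big(-2k/R^{45d}\big).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:approx}}
Set $L=45d$. For $|w|\le1$ define, with principal branches,
\[
\varphi(w)=\frac{(1+w)^{1/L}-(1-w)^{1/L}}{(1+w)^{1/L}+(1-w)^{1/L}}.
\]
The denominator has positive real part. So $\varphi$ is continuous on the closed unit disc and holomorphic inside, where it equals $\tanh(\artanh(w)/L)$. Its Taylor coefficients are real, and $\varphi(0)=0$.

\begin{claim}\label{claim:strip}
$|T_{\varphi(w)}F(x)|\le2$ for all $x$ and all $|w|\le1$.
\end{claim}

We prove the claim in Section~\ref{sec:strip}, and first finish the theorem.

\paragraph{Definition of $Q$.}
Let $w_0=(R^L-1)/(R^L+1)\in(0,1)$. Then $(1+w_0)/(1-w_0)=R^L$, and so
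\begin{equation}\label{eq:w0}
\varphi(w_0)=\frac{R-1}{R+1}=\rho,\qquad w_0=\frac{1-R^{-L}}{1+R^{-L}}\le\exp(-2R^{-L}).
\end{equation}
For each $x$, expand
\[
f_x(w):=T_{\varphi(w)}F(x)=\sum_{j=0}^n\varphi(w)^jF^{=j}(x)=\sum_{m\ge0}a_m(x)w^m\qquad(|w|<1).
\]
Since $\varphi(w)^j$ vanishes to order $j$ at $0$, the function $a_m$ is a real linear combination of $F^{=0},\dots,F^{=m}$. Therefore
\[
Q(x):=\sum_{m=0}^k\big(w_0^m-w_0^{2k+2-m}\big)a_m(x)
\]
is a real polynomial of degree at most $k$.

\paragraph{Error of the approximation.}
The Poisson kernel $\Pi(\theta)=\sum_{j\in\mathbb Z}w_0^{|j|}e^{ij\theta}$ is nonnegative and has mean $1$, and its series converges absolutely. Since $f_x$ is continuous on the closed disc, the Fourier coefficients of $\theta\mapsto f_x(e^{i\theta})$ are $a_m(x)$ for $m\ge0$, and zero for $m<0$. Using $T_\rho F(x)=f_x(w_0)$, we get
\begin{align*}
T_\rho F(x)-Q(x)&=\sum_{m\le k}w_0^{2k+2-m}a_m(x)+\sum_{m>k}w_0^ma_m(x)\\
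&=w_0^{k+1}\sum_{m\ge0}w_0^{|m-k-1|}a_m(x)\\
&=\frac{w_0^{k+1}}{2\pi}\int_0^{2\pi}f_x(e^{i\theta})\,e^{-i(k+1)\theta}\,\Pi(\theta)\,d\theta .
\end{align*}
By Claim~\ref{claim:strip}, this has absolute value at most $2w_0^{k+1}$. The theorem follows from~\eqref{eq:w0}. \qed

\subsection{Proof of Claim~\ref{claim:strip}}\label{sec:strip}
We first show that for real $t\in(-1,1)$ and complex $z$,
\begin{equation}\label{eq:local}
|T_{t+z}F(x)|\le2\qquad\text{whenever } |z|\le\frac{1-|t|}{28d}.
\end{equation}
Negating all bits of $x$ changes the sign of the noise parameter, so we may assume $t\ge0$. Put $z'=z/(1-t)$. Each factor in~\eqref{eq:T} satisfies
\[
\frac{1+(t+z)(-1)^{x_i+y_i}}2=t\cdot\mathbf 1[y_i=x_i]+(1-t)\cdot\frac{1+z'(-1)^{x_i+y_i}}2 .
\]
Let $J$ contain each coordinate independently with probability $1-t$. Let $F_J$ be $F$ with the coordinates outside $J$ fixed as in $x$. Multiplying out the factors gives
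\[
T_{t+z}F(x)=\E_J\big[T_{z'}F_J(x_J)\big].
\]
Each $F_J$ is the sign function of a degree-$d$ test, and $|z'|\le1/(28d)$. So~\eqref{eq:disc} implies~\eqref{eq:local}.

Now let $|w|<1$. The imaginary part of $\artanh w$ lies in $(-\pi/4,\pi/4)$. Hence $\varphi(w)=\tanh(a+ib)$ for real $a,b$ with $|b|<\pi/(180d)$. By convexity of the tangent,
\[
\tan|b|\le\frac{\tan(\pi/180)}{d}\le\frac1{56d}.
\]
Take $t=\tanh a$. Then
\begin{align*}
|\varphi(w)-t|&=\frac{|\sin b|}{|\cosh(a+ib)|\cosh a}\\
&\le\frac{\tan|b|}{\cosh^2a}\tag{$\operatorname{Re}\cosh(a+ib)=\cosh a\cos b$}\\
&=(1-t^2)\tan|b|\ \le\ \frac{1-|t|}{28d}.
\end{align*}
So~\eqref{eq:local} applies. The case $|w|=1$ follows by continuity. \qed

\section{Light Noise from Heavy Noise}\label{sec:light}

In this section the field is $\F_2$, and $X$ is an arbitrary distribution on $\zo^n$. We show that a very small error under heavy noise implies a small error under light noise. Write $H_s=T_{e^{-s}}$, so that $H_sH_{s'}=H_{s+s'}$. For $d\ge0$ and $s>0$, let
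\[
\err_d(s):=\max_F\big|\E\, H_sF(X)-\E F\big|,
\]
where $F$ ranges over sign functions of degree-$d$ tests. Clearly $\err_0(s)=0$, and $\err_d(s)$ is nondecreasing in $d$. It is nonincreasing in $s$, because $H_{s'}F$ is an average of shifts of $F$, which have the same degree and the same mean as $F$.

\begin{theorem}\label{thm:light}
Let $m\ge2$ be an integer, and set $K=56m$. Suppose that $\err_D(s_0)\le2^{-k}$. Let $0\le d\le D$, $j\ge0$ and $\lambda\ge1$ be integers with $K^{j+2d}\lambda\le k$. Then
\[
\err_d\big(s_0/m^j\big)\le2^{-\lambda}.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:light}}
The inductive step is the following claim, which we prove in Section~\ref{sec:step}.

\begin{claim}\label{claim:step}
Let $d,\lambda\ge1$ be integers and let $s>0$. If $\err_d(ms)$ and $\err_{d-1}(s/2)$ are both at most $2^{-K\lambda}$, then $\err_d(s)\le2^{-\lambda}$.
\end{claim}

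We use induction on $j+2d$, for all $\lambda$ at once. If $d=0$ the error is zero. If $j=0$ it is at most $2^{-k}\le2^{-\lambda}$.

Otherwise, let $s=s_0/m^j$. Replacing $(d,j)$ by $(d,j-1)$ or by $(d-1,j+1)$ lowers $j+2d$ by exactly one. So the inductive hypothesis applies to both pairs with $K\lambda$ in place of $\lambda$. It gives
\[
\err_d(ms)\le2^{-K\lambda},\qquad \err_{d-1}(s/2)\le\err_{d-1}(s/m)\le2^{-K\lambda}.
\]
Claim~\ref{claim:step} completes the induction. \qed

\subsection{Proof of Claim~\ref{claim:step}}\label{sec:step}

\paragraph{The filter.}
Set $\ell=2\lambda$, $r=2m\ell$ and $N=4r=16m\lambda$. Define the polynomial
\[
B(v)=\sum_{i=r}^N\binom Ni v^i(1-v)^{N-i}=\sum_{i=r}^Nb_iv^i .
\]
For $v\in[0,1]$, this is the probability that a $\mathrm{Binomial}(N,v)$ variable is at least $r$. We need three properties.
\begin{enumerate}
\item $\sum_ib_i=B(1)=1$.
\item For each of $B$ and $1-B$, the absolute values of the coefficients sum to at most $3^N$. Indeed, each is a sum of some of the terms $\binom Ni v^i(1-v)^{N-i}$, and $\sum_i\binom Ni2^{N-i}=3^N$.
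\item $0\le v^\ell(1-B(v))\le2^{-\ell}$ for $v\in[0,1]$. This is clear for $v\le1/2$. For $v\ge1/2$, Hoeffding's inequality gives $1-B(v)\le e^{-r/2}\le2^{-\ell}$.
\end{enumerate}
Let $F=(-1)^P$ for a degree-$d$ test $P$, and let $W=H_{s/(2\ell)}$. Since $W^\ell=H_{s/2}$, we can write
\begin{equation}\label{eq:split}
H_sF=H_sB(W)F+H_{s/2}\,g,\qquad\text{where } g:=W^\ell\big(I-B(W)\big)F .
\end{equation}

\paragraph{The first piece.}
We have $H_sB(W)F=\sum_{i=r}^Nb_iH_{s+is/(2\ell)}F$. Every noise time in this sum is at least $rs/(2\ell)=ms$. By properties 1 and 2,
\begin{equation}\label{eq:first}
\big|\E\, H_sB(W)F(X)-\E F\big|\le3^N\err_d(ms).
\end{equation}

\paragraph{The second piece.}
The operator $W$ is diagonal in the Fourier basis, with eigenvalues in $[0,1]$. So property 3 and Parseval's identity give $\|g\|_2\le2^{-\ell}$.

Each power of $W$ averages over shifts. By property 2 we can therefore write
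\[
g(x)=\sum_{a\in\zo^n}c_aF(x\oplus a),\qquad\sum_a|c_a|\le3^N.
\]
Squaring,
\[
g(x)^2=\sum_{a,a'}c_ac_{a'}(-1)^{P(x\oplus a)+P(x\oplus a')}.
\]
The terms of degree $d$ cancel in $P(x\oplus a)+P(x\oplus a')$, so this polynomial has degree at most $d-1$. Let $Z=X_{e^{-s/2}}$. By the definition of $\err_{d-1}$,
\[
\E\, g(Z)^2\le\|g\|_2^2+9^N\err_{d-1}(s/2).
\]
Since $\E\, H_{s/2}\,g(X)=\E\, g(Z)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:second}
\big|\E\, H_{s/2}\,g(X)\big|\le2^{-\ell}+3^N\sqrt{\err_{d-1}(s/2)} .
\end{equation}

\paragraph{Combining the pieces.}
We have $3^N\le2^{26m\lambda}$ and $K\lambda/2=28m\lambda$. So \eqref{eq:split}, \eqref{eq:first} and~\eqref{eq:second} give
\[
\big|\E\, H_sF(X)-\E F\big|\le2^{-2\lambda}+2\cdot2^{-2m\lambda}\le2^{-2\lambda}+2^{1-4\lambda}\le2^{-\lambda}.
\]
This holds for every $F$, which proves the claim. \qed

\section{Analyticity for Planted Distributions}\label{sec:planted}

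We now turn to distributions in which a pattern is planted on a random set, with no added noise.

\begin{definition}[Planted model]
A \emph{planted model of order $r\ge1$} consists of a finite set $E$ of input positions, a set $V(e)\subseteq[n]$ of size at least $r$ for each $e\in E$, and a pattern $y\in\zo^E$. For $S\subseteq[n]$, the distribution $\mu_S$ on $\zo^E$ sets $x_e=y_e$ whenever $V(e)\subseteq S$. All other bits are independent and uniform.
\end{definition}

A random set $\mathbf S\subseteq[n]$ is \emph{$q$-sparse} if its law is invariant under permutations, and $\Pr[A\subseteq\mathbf S]\le q^{|A|}$ for every $A\subseteq[n]$. We write $\mu_{\mathbf S}$ for the corresponding mixture of the $\mu_S$.

\begin{theorem}\label{thm:planted}
Consider a planted model of order $r$, and a $q$-sparse set $\mathbf S$. Every degree-$d$ test $P$ over a field of characteristic $p>0$ satisfies
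\[
\Adv(P;\mu_{\mathbf S},U)\le\big(2^{88(p-1)d+1}\,q\big)^r.
\]
\end{theorem}

By averaging, the same bound holds when the pattern $y$ is random and independent of $\mathbf S$. This covers planted dense subgraphs and subhypergraphs in a background of density $1/2$.

\begin{remark}[Optimality]
The exponential dependence on $d$ is necessary. Let $n=2^{d-1}$, give each element of $[n]$ its own $d$ bits, and let $y$ be all ones. Put each element in $\mathbf S$ independently with probability $q$. Let $P$ be the sum over $\F_2$ of a random subset of the $n$ ANDs of these groups of bits. The mean of $(-1)^P$ is then the probability that no AND is satisfied. This is at least $1/2$ under $U$, and it is $(1-q)^n$ times as large under $\mu_{\mathbf S}$. So some choice of $P$ has advantage $\Omega(\min\{1,2^dq\})$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:planted}}
Set $D=(p-1)d$ and $w=88D$. Let $g(S)$ be the mean of $(-1)^P$ under $\mu_S$. By M\"obius inversion, $g(S)=\sum_{A\subseteq S}\gamma_A$ for unique real numbers $\gamma_A$. Define
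\[
a(\zeta):=\sum_{S\subseteq[n]}\zeta^{|S|}(1-\zeta)^{n-|S|}g(S)=\sum_{j=0}^nc_j\zeta^j,\qquad c_j=\sum_{|A|=j}\gamma_A .
\]

\begin{claim}\label{claim:circle}
$|a(\zeta)|\le2$ for every $\zeta\in\C$ with $|\zeta|=2^{-w}$.
\end{claim}

Assume the claim for now. Cauchy's estimate gives $|c_j|\le2\cdot2^{wj}$. If $|S|<r$ then $\mu_S=U$, so $\gamma_A=0$ for $0<|A|<r$. By permutation invariance, $\Pr[A\subseteq\mathbf S]$ depends only on $j=|A|$. Call this probability $q_j$. If $2^wq\le1/2$, then
\[
2\,\Adv(P;\mu_{\mathbf S},U)=\big|\E\, g(\mathbf S)-g(\emptyset)\big|=\Big|\sum_{j\ge r}c_jq_j\Big|\le2\sum_{j\ge r}(2^wq)^j\le4(2^wq)^r .
\]
So the advantage is at most $(2^{w+1}q)^r$. If $2^wq>1/2$, this bound exceeds $1$ and holds trivially. \qed

\subsection{Proof of Claim~\ref{claim:circle}}
Introduce new variables $u=(u_1,\dots,u_n)$ with $u_v\in\zo^w$, and let $S(u)=\{v:u_v=0\}$.

\paragraph{Generating $\mu_{S(u)}$ in low degree.}
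For each $e\in E$, make the following independent choices.
\begin{itemize}
\item Let $\ell_e$ be a linear form in the bits of $(u_v)_{v\in V(e)}$, with uniformly random coefficients in the prime field $\F_p$.
\item Let $b_e\in\zo$ equal $1$ with probability $\frac{p}{2(p-1)}$.
\end{itemize}
Define
\[
x_e(u)=y_e+(1-2y_e)\,b_e\,\ell_e(u)^{p-1}.
\]
This polynomial has degree at most $p-1$. It equals $1-y_e$ if $b_e=1$ and $\ell_e(u)\ne0$, and it equals $y_e$ otherwise.

Fix $u$. If $V(e)\subseteq S(u)$, then $\ell_e(u)=0$ and $x_e(u)=y_e$. Otherwise $\ell_e(u)$ is uniform in $\F_p$, and $x_e(u)\ne y_e$ with probability $\frac{p-1}p\cdot\frac p{2(p-1)}=\frac12$. Different positions are independent, so $x(u)$ has law $\mu_{S(u)}$. Consequently
\[
G(u):=g(S(u))=\E_{\ell,b}\big[(-1)^{P(x(u))}\big]
\]
is an average of sign functions of degree-$D$ tests in $u$. By~\eqref{eq:disc},
\begin{equation}\label{eq:G}
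|T_zG(0)|\le2\qquad\text{for } |z|\le\frac1{28D}.
\end{equation}

\paragraph{Going around the circle.}
Evaluate $T_zG(0)$ with the product formula in~\eqref{eq:T}. Each block $u_v$ has weight $\zeta=\big(\frac{1+z}2\big)^w$ on the value $0$, and total weight $1-\zeta$ on the other values. Since $G$ depends only on $S(u)$, we obtain $T_zG(0)=a(\zeta)$.

Take $z=e^{i\alpha}-1$ with $|\alpha|\le\pi/w$. Then $|z|\le\pi/(88D)\le1/(28D)$, so~\eqref{eq:G} applies. As $\alpha$ varies, $\zeta=2^{-w}e^{iw\alpha}$ covers the whole circle of radius $2^{-w}$. \qed

\section{Proof of Main Theorems}\label{sec:main}

\subsection{Upper Bounds for Arbitrary Pairs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $F=(-1)^P$, and take $Q$ from Theorem~\ref{thm:approx}. Since $\E Q(X)=\E Q(Y)$,
\[
\Adv(P;X_\rho,Y_\rho)=\tfrac12\big|\E\, T_\rho F(X)-\E\, T_\rho F(Y)\big|\le\max_x|T_\rho F(x)-Q(x)|.\qedhere
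\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ld}]
Let $\beta=2^{m/2+1}\exp(-2k/R^{45d})$. We may assume $\beta\le1$. Choose $h:\zo^m\to\{\pm1\}$ so that, for $G=h\circ\mathbf P$, the total variation distance equals $\frac12|\E\, T_\rho G(X)-\E\, T_\rho G(Y)|$. We have
\[
G=\sum_{A\subseteq[m]}\hat h(A)\,(-1)^{\sum_{i\in A}P_i},\qquad\sum_A|\hat h(A)|\le2^{m/2}.
\]
Apply Theorem~\ref{thm:approx} to each term. This gives a real polynomial $Q$ of degree at most $k$ that is within $\beta$ of $T_\rho G$ everywhere. In particular $|Q|\le2$, so $\Var\, Q(Y)\le4$ and $|\E Q(X)-\E Q(Y)|\le2\,\LD_k(X,Y)$. The distance is therefore at most $\LD_k(X,Y)+\beta$.
\end{proof}

\subsection{The Matching Lower Bound}

An AND of $d$ noisy copies of a bit is $R^d$ times as likely to hold when the bit is $1$ as when it is $0$. This lets a degree-$d$ test compute the OR of about $R^d$ bits through the noise.

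\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set
\[
\pi_0=\Big(\frac{1-\rho}2\Big)^d,\quad\pi_1=\Big(\frac{1+\rho}2\Big)^d,\quad b=\Big\lceil\frac2{\pi_1}\Big\rceil,\quad m=\Big\lfloor\frac{R^d}{30}\Big\rfloor,\quad h=\big\lceil\sqrt{m/6}\,\big\rceil,\quad t=\Big\lfloor\frac kh\Big\rfloor+1 .
\]
Since $R^d\ge30$, we have $m\ge R^d/60$, and hence $h\ge R^{d/2}/19$. Also $ht>k$. For a bit string $z$ of any length, let
\[
G(z)=\prod_v(1-\pi_{z_v})^b.
\]

\emph{Separating two distributions with $G$.} Consider $G$ on $\zo^m$. Since $b\le3/\pi_1$, we have $G(0)\ge1-mb\pi_0\ge1-3mR^{-d}\ge0.9$. For $z\ne0$ we have $0\le G(z)\le e^{-2}$. So $1-G$ is within $1/6$ of OR. By Lemma~\ref{lem:or}, $G$ has uniform distance at least $1/6$ from every real polynomial of degree less than $h$. Linear programming duality gives a function $\psi:\zo^m\to\R$ that is orthogonal to all such polynomials and satisfies
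\[
\sum_z|\psi(z)|=1,\qquad\sum_z\psi(z)G(z)\ge\frac16 .
\]
Let $\Psi=\psi^{\otimes t}$ on $\zo^{mt}$. A monomial of degree less than $ht$ has degree less than $h$ in one of the $t$ blocks, so it is orthogonal to $\Psi$. In particular $\sum_z\Psi(z)=0$. Since $\sum_z|\Psi(z)|=1$, we can write $2\Psi$ as the difference of the mass functions of two distributions $Z$ and $Z'$. These are $k$-wise indistinguishable. Because $G$ is a product over the blocks,
\[
\E\, G(Z)-\E\, G(Z')\ge2\cdot6^{-t}.
\]

\emph{Realizing $G$ by a noisy test.} Encode $z\in\zo^{mt}$ as the string $x(z)$ with $x_{v,j,i}=z_v$ for all $j\in[b]$ and $i\in[d]$. Each bit of $x(z)$ is a copy of one bit of $z$. So $X=x(Z)$ and $Y=x(Z')$ are $k$-wise indistinguishable. For uniformly random coefficients $c_{v,j}\in\F_2$, let
\[
P_c(x)=\sum_{v,j}c_{v,j}\prod_{i=1}^dx_{v,j,i}.
\]
The average of $(-1)^{P_c(x)}$ over $c$ is $1$ if all the products vanish, and $0$ otherwise. When noise is applied to $x(z)$, the products are independent, and the one indexed by $(v,j)$ equals $1$ with probability $\pi_{z_v}$. Hence
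\[
\E_c\big[T_\rho(-1)^{P_c}(x(z))\big]=G(z).
\]
So for some $c$ we have $\Adv(P_c;X_\rho,Y_\rho)\ge6^{-t}$. Finally, $t\le1+19k/R^{d/2}$.
\end{proof}

\subsection{Bounded Independence and Planted Clique}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We apply Theorem~\ref{thm:light} with $D=d$, $s_0=\ln(28d)$ and $m=\lceil56^{1/\eta}\rceil$. Levels $1,\dots,k$ have mean zero under $X$. So Lemma~\ref{lem:levels} gives
\[
\err_d(s_0)\le\sum_{i>k}(28d)^{-i}(14d)^i=2^{-k}.
\]
Let $j$ be the least integer with $s_0/m^j\le\eps$. Then $j\ge1$ and $m^j\le ms_0/\eps$. Our choices satisfy $K=56m\le m^{1+\eta}$, $m\le2^{6/\eta}$ and $1\le s_0^2\le2^{4d}$. Therefore
\[
K^{j+2d}\le\Big(\frac{ms_0}\eps\Big)^{1+\eta}m^{4d}\le\eps^{-1-\eta}\,s_0^2\,m^{6d}\le2^{40d/\eta}\,\eps^{-1-\eta}.
\]
Thus $K^{j+2d}\lambda\le k$, and Theorem~\ref{thm:light} gives $\err_d(s_0/m^j)\le2^{-\lambda}$. The noise time of $X_{1-\eps}$ is $-\ln(1-\eps)\ge\eps\ge s_0/m^j$. The theorem follows because $\err_d$ is nonincreasing.
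\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Take $E=\binom{[n]}2$ and $V(e)=e$, and let $y$ be all ones. This is a planted model of order $2$. A uniformly random $\kappa$-subset $\mathbf S$ of $[n]$ is $(\kappa/n)$-sparse, and $\mu_{\mathbf S}=G(n,1/2,\kappa)$. Apply Theorem~\ref{thm:planted}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:levels}}\label{app:levels}

The bound $O(d)^j$ is due to \cite{CHLLTV26}. We include its derivation only to fix the constant. The starting point is their correlation bound.

\begin{theorem}[{\cite[Theorem 1]{CHLLTV26}}]\label{thm:corr}
Let $\ell$ be odd, and split $x\in\zo^{j\ell}$ into $j$ blocks $x^{(1)},\dots,x^{(j)}$ of $\ell$ bits. For every degree-$d$ test $P$ over any field,
\[
\Big|\E_x\Big[(-1)^{P(x)}\prod_{a=1}^j(-1)^{\Maj(x^{(a)})}\Big]\Big|\le\Big(\frac{4d}{\sqrt\ell}\Big)^j .
\]
\end{theorem}

The lemma is trivial for $j=0$, so let $j\ge1$. By negating input bits we may assume $x=0$. Then $F^{=j}(x)=\sum_{|S|=j}\hat F(S)$.

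Let $\mu_\ell(s)$ be the Fourier coefficient of $(-1)^{\Maj}$ on $\ell$ bits at a set of size $s$. We use three standard facts. First, $\mu_\ell(0)=0$. Second, $\sqrt\ell\,\mu_\ell(1)\to\sqrt{2/\pi}$ as $\ell\to\infty$. Third, Parseval's identity gives $|\mu_\ell(s)|\le\binom\ell s^{-1/2}$, so $\sqrt\ell\,\mu_\ell(s)\to0$ for each fixed $s\ge2$.

Fix a partition of $[n]$ into parts $B_1,\dots,B_j$, some of which may be empty. Pad each part to $\ell$ variables with new variables on which $F$ does not depend. By Plancherel's identity, Theorem~\ref{thm:corr} states that
\[
\Big|\sum_{S\subseteq[n]}\hat F(S)\prod_{a=1}^j\sqrt\ell\,\mu_\ell(|S\cap B_a|)\Big|\le(4d)^j .
\]
Let $\ell\to\infty$ through odd values. Only the sets that meet every part exactly once contribute to the limit, so
\[
\Big|\sum_{S:\ |S\cap B_a|=1\ \forall a}\hat F(S)\Big|\le\big(4d\sqrt{\pi/2}\big)^j .
\]
Now assign each coordinate to an independent, uniformly random part. A set of size $j$ meets every part exactly once with probability $j!/j^j\ge e^{-j}$. Averaging over the partition gives
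\[
\Big|\sum_{|S|=j}\hat F(S)\Big|\le\big(4e\sqrt{\pi/2}\cdot d\big)^j\le(14d)^j ,
\]
as claimed. \qed

\end{document}
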